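\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\K}{\boldsymbol{K}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Partial involution of Haantjes chains]{A short proof of partial involution for Haantjes chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reyes, Tempesta and Tondo proved that the functions of a Haantjes chain on a symplectic-Haantjes manifold, semisimple or not, are in partial involution in every Darboux-Haantjes chart. We prove this theorem in a few lines, without matrix computations. Each partial Poisson bracket is skew-symmetric in its two functions, and the chain equations show that it is also symmetric.

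We also give a direct proof of the resulting partial separation of the Hamilton-Jacobi equations, using only the Poincar\'e lemma on the common level sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: separation in blocks}

\subsection{Background}
Consider Darboux coordinates divided into blocks $(\bs q^1,\bs p_1),\ldots,(\bs q^v,\bs p_v)$ of conjugate pairs. A complete integral of the Hamilton-Jacobi (HJ) equations is \textit{partially separated} if it has the form
\begin{equation}\label{eq:W}
W=\sum_{a=1}^{v}W_a(\bs q^a;h_1,\ldots,h_n),\qquad
\det\left[\frac{\partial^2W}{\partial q^i\partial h_j}\right]\neq0 .
\end{equation}
The study of such integrals goes back to Di Pirro \cite{DP} and St\"ackel \cite{St}; see \cite{CR} for a modern account of the Riemannian case. When every block is a single pair, the separation is total. Benenti \cite{Ben} characterized this case by the vanishing of the contribution of each pair to the Poisson brackets of the integrals of motion.

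Falqui and Pedroni \cite{FP} described total separability by means of a Nijenhuis operator compatible with the symplectic form. Tempesta and Tondo \cite{TT22} replaced this operator by an algebra of Haantjes operators, and so introduced the symplectic-Haantjes (or $\omega\mathscr H$) manifolds. For semisimple algebras of maximal rank, the associated Darboux-Haantjes (DH) coordinates separate the HJ equations totally \cite{RTT22}. This theory has since been applied to magnetic systems \cite{KRTT}, to the Zernike system \cite{KL} and to time-dependent mechanics \cite{AT}.

The non-semisimple case was settled by Reyes, Tempesta and Tondo. Their main theorem \cite[Theorem 6]{RTT24} states that, in DH coordinates, the contribution of each block to the bracket of two functions of a Haantjes chain vanishes. This property is called $\mathcal P$-involution.

Their proof, the only one known to us, writes each block of each operator in terms of four matrices. It translates compatibility and commutativity into six matrix identities and derives a skew-symmetry lemma from them. It then expands the partial bracket, in an appendix, into three quadratic expressions, which are shown to vanish separately. The separation \eqref{eq:W} follows from a second computation, involving commutators with the Hessian of $W$ \cite[Theorem 5]{RTT24}.

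\subsection{Main results}
We remove both computations. Theorem \ref{th:main} below is the theorem of \cite{RTT24} in full generality. Its proof is the identity
\[
\{H_\alpha,H_\beta\}|_a=\omega(Y,\K_\beta\K_\alpha Y),
\]
where $\K_\alpha$ are the commuting operators of the chain and $Y$ is the component, along the $a$-th block, of the Hamiltonian vector field of its generator. One side is skew-symmetric in $\alpha,\beta$ and the other is symmetric.

For the passage to the HJ equations, we observe that $\mathcal P$-involution means that each one-form $\bs p_a\cdot\rd\bs q^a$ is closed on the level sets of the integrals. Its primitive is the summand $W_a$ (Proposition \ref{pr:sep} and Corollary \ref{cor:HJ}). None of our proofs uses a result of \cite{RTT24}.

The idea of playing symmetry against skew-symmetry is not ours. It is the classical reason for the involutivity of Lenard-Magri chains \cite{Ma,MM}, and the involutivity of Haantjes chains for the \textit{full} bracket is known \cite{TT16,TT22}. Our observation is that this argument applies to a single block component of the Hamiltonian field. For blocks consisting of one pair, these components are the sector fields studied by Martinusi \cite{Mar}, following Llibre and Ram\'{\i}rez. Our proof of Proposition \ref{pr:sep} is close in spirit to the description of separable foliations as bi-Lagrangian ones in \cite[Theorem 3.1]{FP}.

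Section \ref{sec:2} fixes the definitions, and Section \ref{sec:3} deals with partial brackets and separation. The main theorem is proved in Section \ref{sec:4}; its proof needs only the definitions and Eq.~\eqref{eq:key}. Section \ref{sec:5} contains an example and Section \ref{sec:6} a final comment.

\section{Preliminaries on symplectic-Haantjes manifolds}\label{sec:2}

\subsection{Haantjes algebras and chains}
All objects are smooth, and an operator is a $(1,1)$-tensor field. The Nijenhuis and Haantjes torsions of an operator $\K$ are
\begin{align*}
\tau(X,Y)&=\K^2[X,Y]+[\K X,\K Y]-\K\big([X,\K Y]+[\K X,Y]\big),\\
\mathcal H(X,Y)&=\K^2\tau(X,Y)+\tau(\K X,\K Y)-\K\big(\tau(X,\K Y)+\tau(\K X,Y)\big).
\end{align*}
A Haantjes operator is one for which $\mathcal H=0$. A Haantjes algebra of rank $m$ is a free $C^\infty(M)$-module of rank $m$ which consists of Haantjes operators and is closed under composition.

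\begin{definition}
An (Abelian) $\omega\mathscr H$ manifold of class $m$ is a symplectic manifold $(M,\omega)$ together with a Haantjes algebra $\mathscr H$ of rank $m$ whose operators commute and satisfy
\begin{equation}\label{eq:comp}
\omega(\K X,Y)=\omega(X,\K Y),\qquad \K\in\mathscr H .
\end{equation}
The functions $H_1,\ldots,H_m$ belong to the Haantjes chain generated by $H$ via a basis $\K_1,\ldots,\K_m$ of $\mathscr H$ if their differentials are independent and
\begin{equation}\label{eq:chain}
\rd H_\alpha=\K_\alpha^T\rd H,\qquad\text{that is,}\qquad \rd H_\alpha(Z)=\rd H(\K_\alpha Z)\quad\text{for all } Z .
\end{equation}
\end{definition}

\subsection{Darboux-Haantjes coordinates}
Let $\dim M=2n$, and take a Darboux chart divided into blocks
\[
(\bs q^a,\bs p_a)=(q^{a,1},\ldots,q^{a,\sigma_a},p_{a,1},\ldots,p_{a,\sigma_a}),\qquad a=1,\ldots,v .
\]
Thus
\[
\omega=\sum_{a=1}^v\omega_a,\qquad \omega_a:=\sum_{j=1}^{\sigma_a}\rd p_{a,j}\wedge\rd q^{a,j}.
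\]
Let $\mathcal V_a$ be the span of the coordinate vector fields of the $a$-th block. We write $Z^a$ for the component of a vector $Z$ along $\mathcal V_a$.

\begin{definition}\label{def:DH}
Such a chart is a DH chart if every $\K\in\mathscr H$ is block-diagonal in it, that is, if
\begin{equation}\label{eq:block}
(\K Z)^a=\K Z^a\qquad\text{for all $Z$ and all $a$}.
\end{equation}
\end{definition}

In the charts constructed in \cite{TT22,RTT24}, the $\mathcal V_a$ are the joint generalized eigen-distributions of $\mathscr H$. Definition \ref{def:DH} includes these charts, but does not require the blocks to be of this kind.

\section{Partial brackets and separation}\label{sec:3}

\subsection{Partial involution}
Fix a Darboux chart divided into blocks.

\begin{definition}
A family of functions is in $\mathcal P$-involution if, for any two members $f,g$ and every $a$, the partial bracket
\[
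\{f,g\}|_a:=\sum_{j=1}^{\sigma_a}\left(\frac{\partial f}{\partial q^{a,j}}\frac{\partial g}{\partial p_{a,j}}-\frac{\partial f}{\partial p_{a,j}}\frac{\partial g}{\partial q^{a,j}}\right)
\]
vanishes. If every addend vanishes, the family is in $\mathcal T$-involution.
\end{definition}

The partial brackets add up to the Poisson bracket, so $\mathcal P$-involution implies involution. The Hamiltonian vector field $X_f$ is defined by $\omega(Z,X_f)=\rd f(Z)$. Its block components are
\[
X_f^a=\sum_{j=1}^{\sigma_a}\left(\frac{\partial f}{\partial p_{a,j}}\frac{\partial}{\partial q^{a,j}}-\frac{\partial f}{\partial q^{a,j}}\frac{\partial}{\partial p_{a,j}}\right),
\]
and therefore
\begin{equation}\label{eq:key}
\{f,g\}|_a=\omega(X_g^a,X_f^a)=\omega_a(X_g,X_f).
\end{equation}

\subsection{Separated complete integrals}
Let $H_1,\ldots,H_n$ be \textit{vertically independent} at a point, that is, $\det[\partial H_\alpha/\partial p_i]\neq0$ there. By the inverse function theorem, the point has a neighbourhood $U$ on which $\bs q$ and $h_\alpha:=H_\alpha$ are coordinates ranging over a box. The level sets $\mathcal L_{\bs h}\subset U$ of $(H_1,\ldots,H_n)$ are then parametrized by $\bs q$. The following criterion is that of \cite[Theorem 5]{RTT24}.

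\begin{proposition}\label{pr:sep}
The functions $H_1,\ldots,H_n$ are in $\mathcal P$-involution on $U$ if and only if there exist functions $W_a(\bs q^a;\bs h)$ such that, on $U$,
\begin{equation}\label{eq:SE}
p_{a,j}=\frac{\partial W_a}{\partial q^{a,j}}(\bs q^a;\bs h),\qquad a=1,\ldots,v,\quad j=1,\ldots,\sigma_a .
\end{equation}
In this case $W=\sum_aW_a$ is a complete integral, of the form \eqref{eq:W}, of the equations $H_\alpha(\bs q,\partial W/\partial\bs q)=h_\alpha$.
\end{proposition}

\begin{proof}
We show that both conditions are equivalent to
\[
(\ast)\qquad\text{every $\omega_a$ restricts to zero on every $\mathcal L_{\bs h}$.}
\]
Summing over $a$, we see that either $\mathcal P$-involution or $(\ast)$ makes the level sets Lagrangian. Their tangent spaces are then spanned by the fields $X_{H_\alpha}$, so the two conditions are equivalent by Eq.~\eqref{eq:key}.

Next, $\omega_a=\rd\theta_a$ with $\theta_a=\sum_jp_{a,j}\,\rd q^{a,j}$. By the Poincar\'e lemma, $(\ast)$ holds if and only if $\theta_a=\rd W_a$ on each $\mathcal L_{\bs h}$, for some function $W_a(\bs q;\bs h)$. Integrating along segments from a fixed $\bs q_0$ makes $W_a$ smooth in $\bs h$. Since $\theta_a$ contains only the differentials $\rd q^{a,j}$, the equation $\theta_a=\rd W_a$ says exactly that $W_a$ does not depend on the other blocks and satisfies \eqref{eq:SE}.

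Finally, \eqref{eq:SE} gives $H_\alpha(\bs q,\partial W/\partial\bs q)=h_\alpha$. Differentiating with respect to $\bs h$ shows that $[\partial^2W/\partial q^i\partial h_\beta]$ is the inverse of $[\partial H_\alpha/\partial p_i]$.
\end{proof}

\section{Haantjes chains and partial separability}\label{sec:4}

\subsection{The main theorem}

\begin{theorem}[Reyes, Tempesta and Tondo]\label{th:main}
Let $(M,\omega,\mathscr H)$ be a $2n$-dimensional Abelian $\omega\mathscr H$ manifold of class $m\leq n$, not necessarily semisimple. Let $H_1,\ldots,H_m$ belong to the Haantjes chain generated by $H$ via a basis $\K_1,\ldots,\K_m$ of $\mathscr H$. Then $H,H_1,\ldots,H_m$ are in $\mathcal P$-involution in every DH chart.
\end{theorem}

\begin{proof}
Put $H_0=H$ and $\K_0=\bs I$. By \eqref{eq:chain} and \eqref{eq:comp}, for every $Z$,
\[
\omega(Z,X_{H_\alpha})=\rd H(\K_\alpha Z)=\omega(\K_\alpha Z,X_H)=\omega(Z,\K_\alpha X_H).
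\]
Hence $X_{H_\alpha}=\K_\alpha X_H$, and \eqref{eq:block} gives $X_{H_\alpha}^a=\K_\alpha Y$ with $Y:=X_H^a$. By \eqref{eq:key} and \eqref{eq:comp},
\[
\{H_\alpha,H_\beta\}|_a=\omega(\K_\beta Y,\K_\alpha Y)=\omega(Y,\K_\beta\K_\alpha Y).
\]
The left-hand side is skew-symmetric in $\alpha,\beta$. The right-hand side is symmetric, because the operators commute. Thus both vanish.
\end{proof}

\begin{remark}\label{rem:hyp}
The proof takes place in one tangent space. It works for any commuting operators satisfying \eqref{eq:comp}, \eqref{eq:chain} and \eqref{eq:block}. It uses no assumption on their torsions, their spectra or their number, nor the independence of the $\rd H_\alpha$.
\end{remark}

\subsection{Consequences}
The semisimple case \cite[Corollary 3]{RTT24} needs no further calculation.

\begin{corollary}
If $\mathscr H$ is semisimple, then $H,H_1,\ldots,H_m$ are in $\mathcal T$-involution in every DH chart adapted to the joint eigen-distributions of $\mathscr H$.
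\end{corollary}

\begin{proof}
Each operator acts as a scalar on each $\mathcal V_a$. The chart therefore remains a DH chart when every conjugate pair is taken as a block, and Theorem \ref{th:main} applies.
\end{proof}

For algebras of maximal rank we obtain the separation of the HJ equations.

\begin{corollary}\label{cor:HJ}
In Theorem \ref{th:main} let $m=n$, and let $H_1,\ldots,H_n$ be vertically independent at a point of a DH chart. Near this point, the HJ equations of $H,H_1,\ldots,H_n$ have a common complete integral of the form \eqref{eq:W}.
\end{corollary}

\begin{proof}
Theorem \ref{th:main} and Proposition \ref{pr:sep} provide $W$. Since $\rd H(X_{H_\alpha})=\{H,H_\alpha\}=0$, the function $H$ is constant on each $\mathcal L_{\bs h}$. Hence $H(\bs q,\partial W/\partial\bs q)$ depends on $\bs h$ only.
\end{proof}

Equations \eqref{eq:SE}, with $h_\alpha=H_\alpha$, are generalized separation equations in the sense of \cite{RTT24}, with $\sigma_a$ equations for the $a$-th block.

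\begin{remark}
Vertical independence can always be arranged. It means that the tangent space to the level set is transversal to the span of the $\partial/\partial p_i$. Every Lagrangian subspace of $\mathbb R^{2n}$ is transversal to at least one of the $2^n$ coordinate Lagrangian subspaces \cite[\S41]{Ar}. So it suffices to replace some pairs $(q^{a,j},p_{a,j})$ by $(p_{a,j},-q^{a,j})$. This changes neither $\omega_a$ nor $\mathcal V_a$, so the new chart is again a DH chart.
\end{remark}

\section{A non-semisimple example}\label{sec:5}

The conclusion of Theorem \ref{th:main} cannot be improved to $\mathcal T$-involution. On the region $p_1,p_3>0$ of $\mathbb R^6$, take the blocks $(q^1,q^2,p_1,p_2)$ and $(q^3,p_3)$. Let $\K_1$ and $\K_3$ be the projections onto the first and the second block, and let
\[
\K_2=\frac{\partial}{\partial q^1}\otimes\rd q^2+\frac{\partial}{\partial p_2}\otimes\rd p_1 .
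\]
These operators commute and satisfy \eqref{eq:comp}, and $\K_2^2=0$. They span the algebra of polynomials in the constant operator $\K_2+\K_3$. This is a Haantjes algebra, since a polynomial with smooth coefficients in a Haantjes operator is a Haantjes operator \cite{Bo}.

The function $H=p_1p_2+q^1q^2+\frac12p_3^2$ generates the chain
\[
H_1=p_1p_2+q^1q^2,\qquad H_2=\tfrac12\big(p_1^2+(q^2)^2\big),\qquad H_3=\tfrac12p_3^2 .
\]
The two addends of $\{H_1,H_2\}|_1$ are $q^2p_1$ and $-q^2p_1$, so only their sum vanishes identically. The complete integral of Corollary \ref{cor:HJ} is $W=W_1+W_2$, with
\[
W_1=q^1\sqrt{2h_2-(q^2)^2}+h_1\arcsin\frac{q^2}{\sqrt{2h_2}},\qquad W_2=\sqrt{2h_3}\;q^3 .
\]

\section{Final comment and perspectives}\label{sec:6}

The Haantjes condition is what produces DH charts \cite{TT21,TT22}. Their existence is a separate result, which is neither asserted nor used in Theorem \ref{th:main}. By Remark \ref{rem:hyp}, once such a chart is given, $\mathcal P$-involution is a fact of symplectic linear algebra. Any other construction of block-diagonalizing Darboux charts for commuting compatible operators would therefore separate their chains in the same way.

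We have not addressed the converse question: whether every complete family in $\mathcal P$-involution is a chain for a Haantjes algebra that is block-diagonal in the given chart. In that direction the torsion would have to play a role.

\end{document}
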